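# Logarithmic delays on the Wulff shape of a shifting habitat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao, Li and Ruan determined, up to an error $o(t)$, the region invaded by a Fisher–KPP population in a monotone shifting habitat in $\mathbb R^N$. We determine this shape without monotonicity. For non-resonant profiles that approach their limits at rate $|z|^{-2-\epsilon}$, we also locate the front up to $O(1)$ on every face of the shape, for every habitat speed. For monotone profiles, the logarithmic delays on the conical and cylindrical faces involve $\pi/\theta$, where $\theta$ is the angle between the front and the moving interface.

## 1. Introduction

Let $N\ge2$ and $c\in\mathbb R$. Write $x=(\xi,\zeta)\in\mathbb R\times\mathbb R^{N-1}$, $\rho=|\zeta|$ and $z=\xi-ct$. We study
$$u_t=\Delta u+u\,(r(z)-u)\tag{1}$$
with a continuous, nonnegative, nontrivial, compactly supported initial datum. The profile $r$ is continuous, has finite limits $r_\pm$ at $\pm\infty$, and satisfies $r_0:=\inf r>0$.

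To our knowledge, the best previous results are the following.

* For monotone $r$, Tao, Li and Ruan [TLR] proved that the invaded region is $t\mathcal W$ up to $o(t)$, for an explicit convex body $\mathcal W$. The case $c=0$, $N=2$ is due to Berestycki and Nadin [BN].
* For non-monotone $r$, the spreading speed is known in one dimension, by Lam–Yu [LY], Giletti–Girardin–Matano [GGM] and Lam–Nadin–Yu [LNY].
* Front positions up to $O(1)$ are known in homogeneous media [Br, Ga, HNRR] and periodic media [Sh]. For shifting habitats they are known in one dimension, by Lam and Wu [LW], whose method requires a step profile. See also the survey [LWY].

Theorem 1 replaces the $o(t)$ of [TLR] by an explicit logarithmic term plus $O(1)$. Theorem 2 removes monotonicity from the shape theorem of [TLR], with no additional hypothesis.

We use Gärtner's idea of treating the front as an absorbing boundary, in the PDE spirit of [HNRR]. As in [LW], we first estimate $u$ on the interface and then behind it. The role of the principal eigenvalue comes from [GGM, LNY]. All estimates are proved by comparison with explicit barriers.

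## 2. Results

### Arrival time

Combine the parabolic Harnack inequality with the Aronson–Weinberger spreading theorem [AW] for $u_t=\Delta u+u(r_0-u)$. For all $u_1>0$ and $u_2<r_0$ this gives a constant $C$ such that
$$t\ge2,\quad u(t,x)\ge u_1,\quad t'\ge t+C(1+|x-x'|)\quad\Longrightarrow\quad u(t',x')>u_2.\tag{2}$$
Define $\mathcal T(x)=\inf\{t\ge2:u(t,x)\ge r_0/2\}$. By (2), $u(\cdot,x)$ crosses any given level in $(0,r_0)$ only within a bounded time of $\mathcal T(x)$. Also $|\mathcal T(x)-\mathcal T(x')|\le C(1+|x-x'|)$.

### The shape

Let $\Lambda\ge\max r_\pm$ be the top of the spectrum of $\partial_z^2+r$ on $L^2(\mathbb R)$. Put
$$\mu=\Lambda-\tfrac{c^2}4,\qquad\alpha=\sqrt{\Lambda-r_-},\qquad\lambda=\tfrac c2-\alpha .$$
If $\mu>0$, put $d=2\sqrt\mu$ and define two points of the $(\xi,\rho)$-plane:
$$P=(c,d),\qquad Q=(\xi_*,\rho_*)=\tfrac{\sqrt{r_-}}{\Lambda}\big(c\sqrt{r_-}-\alpha d,\ d\sqrt{r_-}+\alpha c\big).$$
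The *lower faces* are the following sets of points $v=(\xi,\zeta)$. Some may be empty, and "sphere" means $|v|=2\sqrt{r_-}$.

| Range of $c$ | Lower faces |
|---|---|
| $c\le-2\sqrt\Lambda$ | none |
| $-2\sqrt\Lambda<c\le-2\sqrt{r_-}$ | flat face $\xi=c$, $\rho<d$ |
| $-2\sqrt{r_-}<c<2\alpha$ | sphere with $\xi<\xi_*$; cone $\xi_*\xi+\rho_*\rho=4r_-$ with $\xi_*<\xi<c$ |
| $c=2\alpha$ | sphere with $\xi<0$; cylinder $\rho=2\sqrt{r_-}$ with $0<\xi<c$ |
| $c>2\alpha$ | sphere with $\xi<2\lambda$; paraboloid $\rho^2/4+\lambda\xi=r_-+\lambda^2$ with $2\lambda<\xi<c$ |

These are the faces in $\{\xi\le c\}$ of the body in [TLR] with growth rates $(r_-,\Lambda)$. The *upper faces* are the mirror images of the lower faces of the reflected problem $(r(-\cdot),-c)$.

If $\mu>0$, the two halves are convex, lie in the ball $|v|\le2\sqrt\Lambda$, and meet on its boundary along the *rim* $(\xi,\rho)=P$. Otherwise only one half is present. Hence the closures of the faces bound a convex body $\mathcal W$ with $0$ in its interior. For monotone $r$ it is the body of [TLR].

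### Profiles

For the sharp result we assume that, for some $\epsilon\in(0,\frac12]$,
$$r(z)=r_\pm+O(|z|^{-2-\epsilon})\quad\text{as }z\to\pm\infty.\tag{H}$$
After a reflection we may assume $r_+\ge r_-$. Let $\psi_0$ solve $\psi_0''=(r_+-r)\psi_0$ with $\psi_0(+\infty)=1$.

* **Type B** (bound state): $\Lambda>r_+$. Set $a=\frac{N-1}2$ and $b=1$.
* **Type S** (subcritical): $r_+>r_-$, and $\psi_0$ is positive and unbounded. Then $\Lambda=r_+$. Set $a=\frac{N+2}2$ and, if $\mu>0$,
$$b=\frac\pi\theta-1,\qquad\theta=\arccos\frac{-c}{2\sqrt{r_+}}\in(0,\pi).$$

If $r_-<r_+$ and $r\le r_+$, then $\psi_0$ is convex, nonincreasing and nonconstant. So every profile of [TLR] that satisfies (H) is of type S.

**Theorem 1.** *Let $r$ satisfy (H) and be of type B or S. Let $c\in\mathbb R$.*

*(a) For $v$ in a face of $\mathcal W$, locally uniformly on that face,*
$$\mathcal T(\varrho v)=\varrho+\kappa(v)\log\varrho+O(1)\qquad(\varrho\to\infty).\tag{3}$$
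*Equivalently, on the ray through $v$, every level in $(0,r_0)$ is located at $(t-\kappa(v)\log t+O(1))\,v$. On the lower faces $\kappa$ is as follows, and on the upper faces it is obtained by reflection.*

| Face | $\kappa(v)$ |
|---|---|
| sphere | $(N+2)/(4r_-)$ |
| paraboloid | $a/(r_-+\lambda^2+\rho^2/4)$ |
| cylinder | $(2a+b+1)/(4r_-)$ |
| cone | $\big(3+2(a+b)\rho_*/d\big)/(4r_-)$ |
| flat | $0$ |

*(b) If $\mu>0$, the front meets the interface $z=0$ at $\rho=m(t)+O(1)$, where*
$$m(t)=d\,t-\frac{2(a+b)}d\log t.$$
*Precisely, for $z=0$ and large $t$, we have $u\ge C^{-1}$ when $\rho\le m(t)$, and $u\le C(1+y)^be^{-dy/2}$ when $y=\rho-m(t)\ge0$.*

**Theorem 2.** *Let $r$ be any continuous profile with finite limits and $\inf r>0$. Then $\mathcal T(\varrho v)/\varrho\to1$ uniformly for $v\in\partial\mathcal W$. Thus, for every $\delta\in(0,1)$,*
$$\lim_{t\to\infty}\sup_{x\notin(1+\delta)t\mathcal W}u=0,\qquad\liminf_{t\to\infty}\inf_{x\in(1-\delta)t\mathcal W}u\ge r_0 .$$

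For example, for a monotone profile satisfying (H), the conical front is
$$\xi_*\xi+\rho_*\rho=4r_-t-\Big[3+\frac{\rho_*}d\Big(N+\frac{2\pi}\theta\Big)\Big]\log t+O(1).$$
Informally, the paths that feed the rim must stay both in the favourable half-space and ahead of the front. These constraints form a wedge of angle $\theta$, which produces Spitzer's exponent $\pi/\theta$ [Sp]. The cone then adds a one-dimensional Bramson delay, as happens for two-speed branching random walks [FZ, Ma].

**Scope.** Formula (3) is not claimed on the edges between faces, which form at most three latitudes. Its spherical case is proved for every profile satisfying (H), which covers $\Lambda=r_+=r_-$. By Sturm's theorem, the only remaining profiles under (H) are the resonant ones, where $r_+>r_-$ and $\psi_0$ is positive and bounded. For these we obtain only Theorem 2 and the spherical case.

Some rate in (H) is necessary. Suppose that $r_+-r\ge C^{-1}(1+|z|)^{-1/2}$. For a unit vector $n$, compare $u$ with a multiple of $\exp(2r_+t-\sqrt{r_+}\,n\cdot x-\delta\sqrt t)$ in $\{|x|<Lt\}$, with $L$ large and $\delta$ small. This gives a delay of order at least $\sqrt t$ on the upper sphere.

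## 3. Barriers

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $(t,x)$, nor on the final time $T$ used in Section 5.

We replace $u$ by $u(t-1,\xi-c,\zeta)$, so that the datum is given at $t=1$. By (2), this changes $\mathcal T$ by $O(1)$. The function $u$ is bounded, and $\hat u(t,x)=u(t+2,\xi+2c,\zeta)$ also solves (1). For each fixed $t_1\ge1$, comparison with the heat equation gives
$$u(t_1,x)\lesssim e^{-|x|^2/4t_1},\qquad\hat u(t_1,x)\gtrsim e^{-|x|^2/(4t_1+2)}.\tag{4}$$

Let $\mathcal L=\partial_t-\Delta-r(z)$, so that $\mathcal Lu=-u^2$. Differential inequalities are understood almost everywhere.

* An *upper barrier* on a domain is a function $U>0$ with $\mathcal LU\ge0$. If $u\lesssim U$ on the parabolic boundary, then $u\lesssim U$ inside.
* A *lower barrier* is a function $U$, bounded above, with $\mathcal LU\le-C^{-1}U^2$ wherever $U>0$. If $U\lesssim u$ on the parabolic boundary, then $U\lesssim u$ inside, because small multiples of $U$ are subsolutions of (1).

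For a positive function $Z$, set $k=\mathcal LZ/Z$ and $Df=f_t-\Delta f-2\nabla\log Z\cdot\nabla f$. Then
$$\mathcal L(Zf)=Z(Df+kf),\qquad D\big(F(f)\big)=F'(f)Df-F''(f)|\nabla f|^2.\tag{5}$$

Let $\gamma=\epsilon/2$ and $\eta=\epsilon/8$. For $s,\tau\ge1$ define
$$\Theta=s^{-1-\gamma}+s\tau^{-1-\eta},\qquad\mathcal E=s^{-1-\epsilon}+\tau^{-3/4}+s\tau^{-3/2}+s^{1-\gamma}\tau^{-1}.$$
Then
$$\mathcal E=o(\Theta)\quad\text{as }\min(s,\tau)\to\infty.\tag{6}$$
Indeed, splitting at $s=\tau^{1/2}$ shows that $\Theta\ge\tau^{-5/8}$, and splitting at $s=\tau^{1/3}$ handles the last term of $\mathcal E$.

**Lemma 3.** *Let $Z>0$, $s$ and $\tau$ be functions of $(t,x)$ such that, where $s$ and $\tau$ are large,*
$$|k|\lesssim\tau^{-1}+s^{-2-\epsilon},\quad|\nabla s|\asymp1,\quad|\nabla\tau|\lesssim1,\quad D\tau\gtrsim1,\quad|\mathcal L(Zs)|\lesssim Z\mathcal E.\tag{7}$$
*Put*
$$w_+=s+s^{1-\gamma}-s\tau^{-\eta},\qquad w_-=s-s^{1-\gamma}+s\tau^{-\eta}-2s_1 .$$
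*There is $C$ such that, for every large $s_1$ and then every large $\tau_1$,*
$$\pm\mathcal L(Zw_\pm)\ge C^{-1}Z\Theta\quad\text{where }s\ge s_1,\ \tau\ge\tau_1 .$$
*If the last bound in (7) holds only with $\mathcal E+s/t$, the conclusion holds with $CZs/t$ subtracted on the right.*

*Proof.* By (5),
$$\mathcal L(Zs^{1-\gamma})=(1-\gamma)s^{-\gamma}\mathcal L(Zs)+\gamma s^{1-\gamma}kZ+\gamma(1-\gamma)s^{-1-\gamma}|\nabla s|^2Z,$$
$$\mathcal L(Zs\tau^{-\eta})=\tau^{-\eta}\mathcal L(Zs)-\eta s\tau^{-1-\eta}(D\tau)Z+O(s\tau^{-2}+\tau^{-1})Z.$$
Also $s_1k=O(\mathcal E)$ if $s\ge s_1$ and $\tau\ge s_1^4$. Therefore
$$\pm Z^{-1}\mathcal L(Zw_\pm)=\gamma(1-\gamma)s^{-1-\gamma}|\nabla s|^2+\eta s\tau^{-1-\eta}D\tau+O\big(\mathcal E+|\mathcal L(Zs)|/Z\big).$$
Now apply (6). ∎

We use the following consequences repeatedly.

1. We have $s/2\le w_+\le2s$ and $s/2-2s_1\le w_-\le2(s-s_1)$.
2. Further errors $O(Z\mathcal E)$ are absorbed by enlarging $s_1$ and $\tau_1$.
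3. Suppose that $\mathcal LU\le-C^{-1}Z\Theta$, $U\lesssim Zs$ and $Z\lesssim e^{-s/C}$ wherever $U>0$. Then $U^2\lesssim Z\Theta$ there, so $U$ is a lower barrier.
4. Let $\chi$ be a smooth cutoff, equal to $0$ for $s\le s_1$ and to $1$ for $s\ge s_1+1$. When $\tau=t$, we have $\mathcal L(Z\chi(s)w_+)=O(Z)$ in the strip $s_1\le s\le s_1+1$.

Whenever $\tau=t$, domains are restricted to $t>t_1$, and $t_1$ is chosen last.

## 4. The solution on the interface

For every profile, $\phi''+r\phi=\Lambda\phi$ has a positive solution, obtained as a limit of normalized Dirichlet eigenfunctions. It gives a solution $G$ of $\mathcal LG=0$, and hence
$$u\lesssim G:=t^{-(N-1)/2}\phi(z)\,e^{-cz/2+\mu t-\rho^2/4t}\qquad(t\ge1).\tag{8}$$

Let $B=t^{-a}e^{\mu t-\rho^2/4t}$. If $\mu>0$, put $y=\rho-m(t)$ and $X=(z,y)\in\mathbb R^2$. Then
$$t^{-b}B=\exp\Big(-\frac d2\,y-\frac{(\rho-d\,t)^2}{4t}\Big).\tag{9}$$

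**Proposition 4.** *Let $r$ be as in Theorem 1 and fix $L>0$. For $|z|\le L$ and large $t$:*

*(i) $u\lesssim B$.*

*(ii) If $\mu>0$, then $u\lesssim(1+|y|)^bt^{-b}B$ for $y\ge-L$. The reverse inequality holds for $-L\le y\le Lt$.*

*(iii) If $c>0$, then $u\gtrsim B$ when $\zeta/t$ lies in a compact subset of $\{\zeta_0:|\zeta_0|^2>4\mu\}$.*

We first make two reductions. By (i) and the boundedness of $u$, the upper bound in (ii) is needed only for $C\le y\le\delta t$, with any $C,\delta>0$.

When $\rho\lesssim t$, the right-hand sides change by bounded factors under bounded shifts of $(t,\rho)$. By Harnack's inequality, it therefore suffices to prove the lower bounds for $u$ or $\hat u$, at one value of $z$, and in (ii) only for $y\ge C$.

### 4.1 Type B

Take $\phi$ to be the ground state. It is bounded, and $\phi'/\phi\to\mp\sqrt{\Lambda-r_\pm}$ as $z\to\pm\infty$. Assertion (i) is (8).

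For $Z=G$ or $Z=G/t$, in the variables $(t,z,\zeta)$,
$$D=\partial_t+\frac\zeta t\cdot\nabla_\zeta-2\frac{\phi'}\phi\partial_z-\Delta .$$
Let $\alpha_0=\sqrt{\Lambda-\max r_\pm}$ and $\Psi=\cosh(\alpha_0z)$. For some $L_0$,
$$D\Psi=-\Big(2\alpha_0\frac{\phi'}\phi\tanh(\alpha_0z)+\alpha_0^2\Big)\Psi\ge\frac{\alpha_0^2}2\Psi-C\mathbf 1_{|z|\le L_0}.\tag{10}$$

**Proof of (iii).** Let $|\zeta_0|^2>4\mu$, let $\delta$ be small, and set
$$U=G\big(\delta^2-|\zeta/t-\zeta_0|^2+t^{-1/2}-t^{-2}\Psi\big).$$
By (10), $\mathcal LU\le G(-\frac12t^{-3/2}+Ct^{-2})$. Where $U>0$ and $t$ is large, we have $|z|\lesssim\log t$ and $|\zeta/t-\zeta_0|<2\delta$, so $G$ is exponentially small in $t$. Thus $U$ is a lower barrier for $t>t_1$, and its positive part has compact support at $t_1$. Evaluating at $z=0$ gives (iii).

**Proof of (ii).** We may assume $L\ge d$. Take $Z=G/t$, $s=y$ and $\tau=t$ in the region $-d\,t/2\le y\le8Lt$. There $k=-1/t$ and $Dy=y/t+O(t^{-1}\log t)$, so (7) holds. For small $\delta$, the function $E=\Psi e^{-\delta y}$ satisfies
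$$\mathcal L(ZE)\ge Ze^{-\delta y}\Big(\frac{\alpha_0^2}4\Psi-C\mathbf 1_{|z|\le L_0}\Big).\tag{11}$$

For the lower bound use
$$U=Z\Big(w_--E-\frac{y^2}{4Lt}\Big)\quad\text{on }s_1<y<8Lt.$$
Since $\mathcal L(Zy^2/t)=O(Zt^{-1}\log t)$, Lemma 3 and (11) give $\mathcal LU\le-C^{-1}Z\Theta$. Where $U>0$ we have $\alpha_0|z|\le\delta y+\log(4y)$, so (9) gives $Z\lesssim e^{-dy/4}$ for small $\delta$. Hence $U$ is a lower barrier.

It is negative on both lateral boundaries, and its positive part has compact support at $t_1$. Finally, $U\gtrsim Zy$ for $z=0$ and $C\le y\le Lt$. This is the required lower bound.

For the upper bound use
$$U=Z\big(\chi(y)w_++HE\big)\quad\text{on }\{|y|<d\,t/2\}\setminus\{|z|\le L_0,\ y\le y_1\}.$$
Choose $H$ so that (11) absorbs the cutoff error where $|z|>L_0$. Then choose $y_1>s_1+1$ so that the gain $\Theta$ absorbs $CHe^{-\delta y}$ for $y>y_1$. This makes $U$ an upper barrier.

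On the removed set, (9) gives $U\gtrsim\exp(-dy/2-y^2/2t)\gtrsim1$. On $|y|=d\,t/2$ and at $t=t_1$ we have $U\gtrsim G$. Hence $u\lesssim U$, which proves (ii). ∎

### 4.2 Type S

Put $V=r_+-r$ and $G_\pm=t^{-N/2}e^{r_\pm t-|x|^2/4t}$. Then $\mathcal LG_+=VG_+$, and the operator $D$ associated with $G_\pm$ is $D_0=\partial_t+\frac xt\cdot\nabla-\Delta$.

**Step 0: an auxiliary function.** There is $\psi\in C^{1,1}(\mathbb R)$ such that $\psi\asymp1$, $|\psi'|\lesssim(1+|z|)^{-1-\epsilon}$, and
$$\Gamma:=V\psi-\psi''\ \text{ has a positive lower bound on each half-line }(-\infty,L].$$

Indeed, since $\psi_0$ is unbounded, there is $z_0$ with $\psi_0'(z_0)<0$ and $V\ge\alpha^2/2$ on $(-\infty,z_0]$. On $[z_0,\infty)$ solve the Volterra equation
$$\psi(z)=1+\int_z^\infty(z'-z)\big[V(z')-\delta(1+|z'|)^{-2-\epsilon}\big]\psi(z')\,dz'.$$
As $\delta\to0$, the solution tends to $\psi_0$ in $C^1([z_0,\infty))$. So for small $\delta$ we have $\psi\asymp1$ and $\psi'(z_0)<0$. Continue $\psi$ to the left as a concave $C^{1,1}$ function that is constant for $z\le z_0-1$.

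**Step 1: proof of (i) and (iii).** Take $Z=G_+/t$, $s=z$ and $\tau=t$. Then $k=V-1/t$ and $\mathcal L(Zs)=VZs$, so (7) holds. Also $\mathcal L(Z\psi)=Z(\Gamma+O(1/t))$.

For large $H$, the function $Z(\chi(s)w_++H\psi)$ is therefore an upper barrier on $\{t>t_1\}$. The term $H\Gamma$ absorbs the errors where $s\le s_1+1$, and $\Theta$ absorbs $O(H/t)$ elsewhere. With (4) we obtain
$$u\lesssim G_+\,(1+\max(z,0))/t,\tag{12}$$
which gives (i).

If $\mu>0$, (iii) follows from (ii). Otherwise $c\ge2\sqrt{r_+}$, so $Z\le e^{-cz/2}$, and $Zw_-$ is a lower barrier on $\{z>s_1\}$. By (4), $\hat u\gtrsim Zw_-$. This gives (iii).

**Step 2: the wedge.** Let $\mu>0$, $\ell=P\cdot X$ and $\nu=\pi/\theta>1$. The wedge $\mathcal C=\{X:z>0,\ \ell>0\}$ has angle $\theta$. Let $\beta$ be the polar angle measured from its bisector. The functions
$$h=|X|^\nu\cos\nu\beta,\qquad g=|X|^{\nu-1}\cos(\nu-1)\beta$$
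are harmonic. Since $(\nu-1)\theta/2<\pi/2$, there is a slightly wider wedge $\mathcal C'$ on which $g\asymp|X|^{\nu-1}$.

The quotient $\sigma=h/g$ is $1$-homogeneous and vanishes simply on the two sides of $\mathcal C$. After narrowing $\mathcal C'$ if necessary, we have there
$$|\nabla\sigma|\asymp1,\qquad\sigma=\frac{z\ell}{|X|}\times(\text{a function}\asymp1).$$
Extend $g$ from $\mathcal C'$ to a smooth positive function on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $\nu-1$. Since $a+b=N/2+\nu$,
$$Z:=G_+t^{-\nu}g=g\,\exp\Big(-\frac\ell2-\frac{|(\xi,\rho)-tP|^2}{4t}\Big).\tag{13}$$

Where $\rho\gtrsim t$, the operator $D_0$ acts on functions of $(t,X)$ as
$$\partial_t+\frac Xt\cdot\nabla_X-\Delta_X+O(t^{-1}\log t)\,\partial_y .$$
Homogeneity then gives, for the function $Z$ in (13) and any $f=f(t,z)$,
$$k=V-\frac1t-\frac{\Delta g}g+O\Big(\frac{\log t}{t|X|}\Big),\qquad Df=f_t+\frac ztf_z-f_{zz}+O(|X|^{-1})f_z.\tag{14}$$
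In $\mathcal C'$ we have $\Delta g=0$. Since $Z\sigma=G_+t^{-\nu}h$, we also have there
$$\mathcal L(Z\sigma)=Z\big(V\sigma+O(t^{-1}\log t)\big).\tag{15}$$
At points of $\mathcal C'$ where $1\le s\lesssim z$, the coefficient $k$ satisfies the bound in (7) with $\tau=t$. This is because $|V|\lesssim s^{-2-\epsilon}$ and $\frac{\log t}{ts}\lesssim t^{-1}+s^{-2-\epsilon}$.

**Step 3: the lower bound in (ii).** Take $s=\sigma$ on $\{X\in\mathcal C,\ s>s_1,\ z<t^{3/4}\}$. There $s\lesssim\min(z,\ell)$ and $\rho\gtrsim t$, so (7) holds. Set
$$U=Z\big(w_--z^{1/4}-z^4t^{-2}\big).$$
Where $U>0$, both subtracted terms are at most $2s$. Then (14) gives
$$\mathcal L(Zz^{1/4})=O(Z\mathcal E),\qquad Z^{-1}\mathcal L(Zz^4t^{-2})=\frac{z^4}{t^3}+O\Big(\frac{z^2}{t^2}+\mathcal E\Big)\ge-C\mathcal E .$$
On the same set $z\lesssim s^4\lesssim\ell^4$, so $|X|\lesssim z+\ell\lesssim\ell^4$. By (13), $Z\lesssim\ell^{4\nu}e^{-\ell/2}\lesssim e^{-s/C}$. Thus $U$ is a lower barrier.

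It is negative on $s=s_1$ and on $z=t^{3/4}$, so (4) gives $\hat u\gtrsim U$. Fix a large value of $z$. For $y\ge C$ and large $t$ we get $U\ge Z\asymp y^bt^{-b}B$, as required.

**Step 4: the upper bound in (ii).** We bend one side of the wedge to follow the curved front. Let
$$\Omega=\{|X|<\delta t,\ \ \ell+|X|^2/t>A\},\qquad s=\sigma+Kz^2/t\quad(z>0).$$
In $\Omega$ we have $|X|\gtrsim A$ and $\ell>-\delta|X|$. For small $\delta$ it follows that $\rho\gtrsim t$, and that $X\in\mathcal C'$ whenever $z>0$.

We claim that, for $K$ large and then $\delta$ small,
$$\min\{z,\ A+|X|^2/t\}\lesssim s\lesssim z,\qquad|\nabla s|\asymp1\qquad\text{in }\Omega\cap\{z>0\},\tag{16}$$
with constants independent of $A$. Only the first inequality needs proof. If $\ell\ge z$, then $\sigma\gtrsim z$. If $\ell<z$, then $z\asymp|X|$ and $\sigma/\ell\asymp1$. Since $\ell>-|X|^2/t$, a large $K$ then gives $s\gtrsim\ell+2|X|^2/t>A+|X|^2/t$. This proves (16).

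By (14), $\mathcal L(Zz^2/t)=Z(Vz^2/t+O(t^{-1}\log t))$. Together with (15) and (16), this yields (7). Set
$$U=Z\big(\chi(s)w_++H\psi\big),$$
where the first term is $0$ for $z\le0$. By (14),
$$Z^{-1}\mathcal L(Z\psi)=\Gamma+O\Big(\frac{\log t}t+\frac1{|X|^2}+\frac{|\psi'|}{|X|}\Big).\tag{17}$$

For large $A$, (16) shows that $s\le s_1+1$ forces $z\le L_1$, with $L_1$ independent of $A$. Choose $H$ so that $H\Gamma/2$ absorbs the cutoff error on $\{z\le L_1\}$. Then take $A$ and $t_1$ large, with two effects:

* On $\{z\le L_1\}$, the error in (17) is at most $\Gamma/2$.
* On $\{s\ge s_1+1\}$, $H$ times this error is $O\big(H(t^{-3/4}+A^{-1/2}s^{-1-\epsilon})\big)$, which the gain $\Theta$ absorbs.

So $U$ is an upper barrier in $\Omega$.

On $\ell+|X|^2/t=A$, (13) gives $U\gtrsim1$, since $|(\xi,\rho)-tP|^2\le2|X|^2+O(\log^2t)$ and $g\gtrsim1$. On $|X|=\delta t$ we have $Z\asymp G_+/t$, and $s\gtrsim z$ if $z>0$. There (12) gives $u\lesssim U$. The section $t=t_1$ is bounded.

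Hence $u\lesssim U$ in $\Omega$. For $|z|\le L$ and $C\le y\le\delta t/2$, this reads $u\lesssim y^bt^{-b}B$. Proposition 4 is proved. ∎

### 4.3 Proof of Theorem 1(b)

The upper bound follows from Proposition 4(ii) and (9).

Since $\mu>0$, the operator $\Delta+c\partial_z+r$ has a positive principal Dirichlet eigenvalue in a large ball centred on the interface. Small multiples of the eigenfunction are stationary subsolutions in the moving frame. By Proposition 4(ii), a fixed small multiple, centred at $(z,\zeta)=(0,\zeta)$, lies below $u$ at the time when $m(t)=|\zeta|$. It therefore stays below $u$ afterwards. For bounded $\zeta$, start at time $2$ instead. ∎

## 5. Proof of Theorem 1(a)

By reflection it suffices to treat lower faces. Indeed, the type B arguments are invariant under reflection. In type S the only upper face is spherical, and §5.1 uses only (H) and (8).

Fix $v=(\xi_0,\zeta_0)$ in a lower face, and put $\rho_0=|\zeta_0|$ and
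$$x_T=(T-\kappa(v)\log T+L)\,v.$$
By (2), it suffices to show that for one fixed $L$ and all large $T$,
$$1\lesssim u(T,x_T)\le r_0/2.\tag{18}$$
All constants below can be chosen uniformly for $v$ in a compact subset of the face.

We record the geometry of the conical range $-2\sqrt{r_-}<c<2\alpha$, with $\alpha>0$. The point $Q$ is obtained by rotating $P$ through the angle $\arccos\sqrt{r_-/\Lambda}$ and scaling by the cosine of that angle. The range of $c$ says exactly that the polar angle of $Q$ lies in $(\pi/2,\pi)$. Consequently
$$|Q|^2=P\cdot Q=4r_-,\quad|P-Q|=2\alpha,\quad\xi_*<c,\quad0<\rho_*<d.\tag{19}$$
Points of the spherical face have a larger polar angle than $Q$. They therefore satisfy $\rho_0<d$ and $|P-(\xi_0,\rho_0)|>2\alpha$.

**Lemma 5.** *Let $\delta>0$ be small.*

*(a) Let $p=(p_1,p')\in\mathbb R\times\mathbb R^{N-1}$, with $p_1$ in a bounded set. Suppose either that $p_1\le\lambda$, or that $\mu>0$, $|p'|\le d/2$ and $|P-2(p_1,|p'|)|\ge2\alpha$. Then, uniformly in $p$,*
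$$u\le C_\delta\exp\big(-p\cdot x+(|p|^2+r_-+\delta)t\big)\qquad(z\le0).$$

*(b) In the conical range, let $q\in\mathbb R^2$ satisfy $|q-P/2|=\alpha-\delta$, with $q_2$ in a compact subset of $(0,d/2)$. Then $u\le C_\delta e^{-q\cdot X}$ for $z\le0$ and large $t$.*

*Proof.* (a) The exponential is an upper barrier for $z<-L'$ if $L'$ is large. At $t=1$ it is at least $e^{-|x|^2/4}$. For $-L'\le z\le0$, (8) gives $u\lesssim\min(1,e^{\mu t-\rho^2/4t})$. So it suffices to check that
$$\min(1,e^{\mu t-\rho^2/4t})\,e^{|p'|\rho}\le e^{(|p|^2+r_--cp_1)t}.$$
The left side is always at most $e^{(\mu+|p'|^2)t}$, which suffices when $c/2-p_1\ge\alpha$. If $|p'|\le d/2$, it is at most $e^{d|p'|t}$, which suffices in the second case.

(b) For a unit vector $n\in\mathbb R^{N-1}$ let $U=\exp\big(-q_1z-q_2(n\cdot\zeta-m(t))\big)$. Then
$$\mathcal LU/U=\alpha^2-|q-P/2|^2+r_--r+O(1/t),$$
which is nonnegative for $z<-L'$ and $t>t_1$. Proposition 4(ii) and the boundedness of $u$ give $u\lesssim U$ for $-L'\le z\le0$. Estimate (4) gives it at $t=t_1$. Compare, and then minimize over $n$. ∎

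### 5.1 The sphere

For $x/t$ near $v$, Lemma 5(a) applies with $p=x/2t$. The first alternative holds if $\lambda\ge0$ or $\alpha=0$, and the second holds in the conical range. Thus $u\le C_{\delta'}e^{\delta't}G_-$ there, for every $\delta'>0$.

On $\{|x/t-v|<\delta,\ s>s_1\}$, with $\delta$ small, take $\tau=t$ and
$$Z=\frac{G_-}t,\qquad s=|x|-2\sqrt{r_-}\,t+\frac{N+2}{2\sqrt{r_-}}\log t,\qquad\Pi=\frac{|x-tv|^2}{8t}.$$
Here $-z\gtrsim t$, so $k=-1/t+O(t^{-2})$. Also $Ds=s/t+O(t^{-1}\log t)$, so (7) holds. Moreover
$$Z=\exp\Big(-\sqrt{r_-}\,s-\frac{(|x|-2\sqrt{r_-}\,t)^2}{4t}\Big),\qquad\mathcal L(Ze^\Pi)=Ze^\Pi\,\frac{\Pi/2+O(1)}t\ge-\frac{CZ}t .$$
Hence $U_\pm=Z(w_\pm\pm e^\Pi)$ are an upper and a lower barrier.

On $s=s_1$ we have $Z\asymp1$. On $|x/t-v|=\delta$ we have $\Pi=\delta^2t/8$. So $U_-<0$ and $u\lesssim U_+$ on both boundaries. The initial section is bounded, and therefore $U_-\lesssim u\lesssim U_+$.

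At $(T,x_T)$ we have $s=2\sqrt{r_-}L$ and $\Pi\to0$. For large $L$ and then large $T$, we get $u\asymp Le^{-2r_-L}$, with constants independent of $L$. This gives (18).

### 5.2 The cone and the cylinder

In each case we construct $Z,s,\tau$ and $\Pi\ge0$ with the properties below. They are required where $s,\tau$ are large and $s+\tau\le t$, and for the cone only inside a thin sector.

* **(P1)** Condition (7) holds with the extra error $s/t$. Moreover $k=O(1/\tau)$ and $\mathcal L(Ze^\Pi)\ge-CZ/\tau$. As $\tau\to\infty$, $D\tau=1+o(1)$ and $Ds\ge-o(1)$.
* **(P2)** $Z\lesssim e^{-\sqrt{r_-}s}$. When $s\le\sqrt\tau$, the reverse inequality holds and $\Pi=O(1)$.
* **(P3)** For fixed $\tau$ and large $t$, $u\asymp Zs$. For each $\delta'>0$ and large $t$, $u\le C_{\delta'}e^{\delta't}Z$.
* **(P4)** On the sides of the sector, $u\lesssim Ze^\Pi$ and $\Pi\gtrsim s+\tau$.
* **(P5)** At $(T,x_T)$, as $T\to\infty$, we have $\tau/T\to\tau_0\in(0,1)$ and $s=2\sqrt{r_-}L+O(1)$, with the $O(1)$ independent of $L$.

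**These properties imply (18).** Fix $\tau_*\in(\tau_0,1)$ and a small $\delta<(\tau_*-\tau_0)/2$. Let
$$\Omega=\{\delta T<t\le T,\ s>s_1,\ \tau>\tau_1,\ s+\tau<t\},\qquad E=e^{\delta(s+\tau-\tau_*t+2\delta T)}.$$
For the cone, intersect $\Omega$ with the sector. For $\delta$ small and then $\tau_1$ large,
$$\mathcal L(ZE)=ZE\Big[\delta\big(Ds+D\tau-\tau_*-\delta|\nabla(s+\tau)|^2\big)+k\Big]\ge0.\tag{20}$$
Set
$$U_\pm=Z\big((t/T)^{\pm K}w_\pm\pm e^\Pi\pm E\big).$$
Differentiating the factor $(t/T)^{\pm K}$ produces the term $\pm Kw_\pm/t$. For large $K$ it absorbs the extra error $Cs/t$ of Lemma 3, up to $O(Ks_1/t)$, which is negligible for large $\tau_1$. So $U_+$ is an upper barrier and $U_-$ is a lower barrier.

We check that $U_-\lesssim u\lesssim U_+$ on the parabolic boundary.

* On $s=s_1$, we have $U_-<0$, and $U_+\gtrsim1$ by (P2).
* On $\tau=\tau_1$, use the first part of (P3).
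* On $t=\delta T$ and on $s+\tau=t$, we have $E\ge e^{\delta^2T}$. So $U_-<0$, and $u\lesssim U_+$ by the second part of (P3).
* On the sides of the sector, (P4) gives $U_-<0$ and $u\lesssim U_+$.

At $(T,x_T)$ we have $E\to0$. By (P2) and (P5), $u\asymp Le^{-2r_-L}$ there for large $L$. This gives (18).

**Construction for the cone.** By (19), $\omega=(Q-P)/2\alpha$ and $n=Q/(2\sqrt{r_-})$ are orthonormal. Put $R=|X|$ and
$$Z=R^{-3/2}e^{-P\cdot X/2-\alpha R},\quad\tau=\frac R{2\alpha},\quad s=n\cdot X+\frac3{2\sqrt{r_-}}\log R,\quad\Pi=\frac\alpha2(R-\omega\cdot X).$$
The sector is $|X/R-\omega|<\delta_1$, with $\delta_1$ small. In it $-z\gtrsim R$, and $\tau\le t$ implies $\rho\ge(\rho_*-2\alpha\delta_1-o(1))t$. So on functions of $(t,X)$,
$$\mathcal L=\partial_t-P\cdot\nabla_X-\Delta_X-r_-+O(R^{-2})+O(1/t)\,\partial_y .$$
Using $|P|^2/4-r_-=\alpha^2$, we compute
$$k=-\frac1\tau+O(\tau^{-2}+t^{-1}),\qquad D=\partial_t+\Big(2\alpha+\frac3R\Big)\partial_R-\Delta_X+O(1/t)\,\partial_y .$$
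It follows that
$$D\tau=1+O(\tau^{-1}),\quad Ds=\frac s\tau+O\Big(\frac{\log\tau}\tau\Big),\quad D\Pi=\frac{\Pi+O(1)}\tau,\quad|\nabla\Pi|^2=\frac\Pi{2\tau}.$$
These give (P1). Since $P=Q-2\alpha\omega$, we have $Z=e^{-\sqrt{r_-}s-2\Pi}$. Also $\Pi\asymp(n\cdot X)^2/R$, and (P2) follows.

For fixed $\tau$, $X$ is bounded, so $u\asymp1$ by Proposition 4(ii). Next apply Lemma 5(b) with $q=P/2+(\alpha-\delta')X/R$. This vector is close to $Q/2$, so it is admissible by (19). We obtain
$$u\le C_{\delta'}R^{3/2}e^{\delta'R}Z.$$
This proves (P3). It also proves (P4), because $\Pi=\alpha\delta_1^2R/4$ on the sides of the sector.

At $(T,x_T)$ we have $X=\tau_0T(Q-P)+O(\log T)$, where $\tau_0=(c-\xi_0)/(c-\xi_*)$. Moreover
$$2\sqrt{r_-}\,s=4r_-(L-\kappa\log T)+\Big(\frac{2(a+b)\rho_*}d+3\Big)\log T+O(1).$$
The logarithms cancel for the stated $\kappa$, which gives (P5).

**Construction for the cylinder.** Here $c=2\alpha>0$, $\mu=r_-$ and $d=2\sqrt{r_-}$. In type B put $\Phi=1$. In type S we have $\theta>\pi/2$, so $0<b<1$, and we put
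$$\Phi(\tau,s)=\int_0^\infty\varsigma^{b/2}(\tau+\varsigma)^{-3/2}e^{-s^2/4(\tau+\varsigma)}\,d\varsigma .$$
In both cases $s\Phi$ solves $f_\tau=f_{ss}$. The function $\Phi$ is smooth and positive on $\{\tau\ge0\}\setminus\{0\}$, and parabolically homogeneous of degree $b-1$. Hence
$$\Phi\asymp(\tau+s^2)^{(b-1)/2},\qquad|\partial_\tau^i\partial_s^j\Phi|\lesssim(\tau+s^2)^{-i-j/2}\Phi.\tag{21}$$
Take
$$\tau=-\frac z{2\alpha},\qquad s=y+\frac{1-b}d\log\tau,\qquad Z=t^{-b}B\,\Phi(\tau,s),\qquad\Pi=0 .$$

For the factor $t^{-b}B$, the quantities in (5) are $k_1=O(t^{-1}+\tau^{-2})$ and $D_1=\partial_t+\frac\zeta t\cdot\nabla_\zeta-\Delta$. We have
$$D_1\tau=1,\quad D_1s=\frac st+O\Big(\frac{\log\tau}\tau\Big),\quad|\nabla s|^2=1+O(\tau^{-2}),\quad\nabla s\cdot\nabla\tau=O(\tau^{-1}).$$
For $f=f(\tau,s)$, the chain rule gives
$$D_1f=f_\tau+f_sD_1s-f_{ss}|\nabla s|^2-2f_{s\tau}\nabla s\cdot\nabla\tau-f_{\tau\tau}|\nabla\tau|^2 .$$
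Apply this to $f=\Phi$ and to $f=s\Phi$, and use (21). We obtain
$$k=O(\tau^{-1}),\qquad\mathcal L(Zs)=Z\cdot O\Big(\frac st+\frac{\log\tau}\tau+\frac s{\tau^2}\Big).$$
Since $D=D_1+O(\tau^{-1/2})\cdot\nabla$, (P1) follows.

Property (P2) follows from (9) and (21). For fixed $\tau$ we have $Zs\asymp s^bt^{-b}B\asymp u$, by Proposition 4(ii). The rest of (P3) is Lemma 5(a) with $p=(0,\zeta/2t)$. There is no sector, so (P4) is void.

Finally, at $(T,x_T)$ we have $\tau_0=1-\xi_0/c$ and
$$s=d\,(L-\kappa\log T)+\frac{2a+b+1}d\log T+O(1).$$
This gives (P5).

### 5.3 The paraboloid

Here $\lambda>0$ and $2\lambda<\xi_0<c$. The equation of the face gives
$$\rho_0^2/4=\mu+\lambda(c-\xi_0)>\mu,\qquad\lambda^2+\rho_0^2/4<r_- .\tag{22}$$
Take $\tau=-z/2\alpha$ and $\tau_0=(c-\xi_0)/2\alpha\in(0,1)$. Let
$$Z=T^{-a}(T/t)^{(N-1)/2}e^{\mu t-\lambda z-\rho^2/4t}.$$
Then $Z_t=\Delta Z+r_-Z$, so $k=O(\tau^{-2})$. Also $D=\partial_t+2\lambda\partial_\xi+\frac\zeta t\cdot\nabla_\zeta-\Delta$, so $D\tau=1$.

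Define $\Omega$ and $E$ as in §5.2, with $s$ omitted. Inequality (20) still holds. We also have
$$\mathcal L(Z\tau^{-1/2})=Z\big(-\tfrac12\tau^{-3/2}+O(\tau^{-2})\big).$$

Therefore $U_+=Z(1-\tau^{-1/2}+E)$ is an upper barrier. On $\tau=\tau_1$ we have $u\lesssim U_+$ by Proposition 4(i). On the rest of the boundary this follows from Lemma 5(a) with $p=(\lambda,\zeta/2t)$.

For the lower bound, take $\delta_1$ small and work in $\Omega\cap\{|\zeta/t-\zeta_0|<2\delta_1\}$. There $|\nabla\log Z|^2=\lambda^2+\rho^2/4t^2$. By (22), for large $\tau_1$,
$$\mathcal L(Z^{1+\delta_1})=Z^{1+\delta_1}\Big[\delta_1\big(r_--(1+\delta_1)|\nabla\log Z|^2\big)+k\Big]\gtrsim Z^{1+\delta_1}.$$
Set
$$U_-=Z\big(\delta_1^2-|\zeta/t-\zeta_0|^2+\tau^{-1/2}-Z^{\delta_1}-E\big).$$
Since $D|\zeta/t-\zeta_0|^2=O(t^{-2})$, we get $\mathcal LU_-\le-C^{-1}Z^{1+\delta_1}$. Where $U_->0$ we have $U_-\le Z\le1$, so $U_-$ is a lower barrier. On $\tau=\tau_1$, $U_-\lesssim u$ by Proposition 4(iii) and (22). On the rest of the boundary $U_-<0$.

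At $(T,x_T)$,
$$-\log Z=a\log T+(r_-+\lambda^2+\rho_0^2/4)(L-\kappa\log T)+o(1).$$
The logarithms cancel for the stated $\kappa$. For large $L$, both barriers are comparable to $Z$ at this point, and (18) follows.

### 5.4 The flat face

Here $c\le-2\sqrt{r_-}$. The function $U=|z|^{1/2}e^{-cz/2}$ satisfies
$$\mathcal LU/U=\frac1{4z^2}+\frac{c^2}4-r .$$
By (H), this is nonnegative for $z\le-L'$ with $L'$ large. Hence $u\lesssim U$ there.

At $x_T=(T+L)v$ we have $z=cL$, so $u(T,x_T)\le r_0/2$ for large $L$. Since $\rho_0<d$, Theorem 1(b) and Harnack's inequality give $u(T,x_T)\gtrsim1$. This proves (18) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Suppose first that $r$ is of type B and satisfies (H). The faces are dense in $\partial\mathcal W$, and $|\mathcal T(x)-\mathcal T(x')|\le C(1+|x-x'|)$. So Theorem 1 gives $\mathcal T(\varrho v)/\varrho\to1$ uniformly on $\partial\mathcal W$.

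Now let $r$ be arbitrary and let $0<\delta<r_0/2$. There is a type B profile $\tilde r$ satisfying (H) with $\|\tilde r-r\|_\infty\le\delta$. To construct it, first make $r$ constant near $\pm\infty$. Then add a low but sufficiently long bump where it equals $\max r_\pm$.

By comparison, $u$ lies between the solutions with the type B profiles $\tilde r-\delta$ and $\tilde r+\delta$. Their parameters $(r_-,r_+,\Lambda)$ differ from those of $r$ by at most $2\delta$.

It remains to note that $\mathcal W$ depends continuously on these parameters. Within each row of the table in Section 2, the meridian consists of explicit arcs whose coefficients and endpoints are continuous. The rows match at the thresholds:

* At $c=2\alpha$, the cone and the paraboloid both become the cylinder.
* At $c=-2\sqrt{r_-}$ we have $Q=(c,0)$, so the cone becomes the flat face.
* At $c=-2\sqrt\Lambda$, the flat face shrinks to a point.

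The upper faces behave in the same way. Letting $\delta\to0$ proves the statement about $\mathcal T$. The statements about $u$ follow from (2). ∎
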